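# Bounds on Heat Transport in Slender Rayleigh-Bénard Cells

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive upper bounds on the Nusselt number $\mathcal N$ as a function of the Rayleigh number $R$, the Prandtl number $\sigma$, and the aspect ratio $\Gamma$ of a cylindrical cell with no-slip walls and an insulating sidewall. For all $\Gamma\le16$ we prove $\mathcal N\le C[(R\ln R)^{1/3}+(R/\sigma)^{1/2}\min(1,R\Gamma^{7/2}/\sigma)]$, with a universal $C$. In slender cells this lowers the best known bound by a power of $R$. For $\Gamma\propto R^{-1/4}$ it rules out exponents above 1/3 as soon as $\sigma\ge R^{7/36}$, whereas $\sigma\gtrsim R^{1/3}$ was needed before. For every $\sigma$ we also prove $\mathcal N-1\le0.0663\,R^{1/2}\ln^2(R/R_*)$, where $R_*\simeq1087\,\Gamma^{-4}$.

---

The heat carried by a fluid heated from below is measured by the Nusselt number $\mathcal N$, the ratio of the heat current to its conductive value. In a cylinder of diameter $D$ and height $d$ it depends on $R=\alpha gd^3\Delta T/\kappa\nu$, on $\sigma=\nu/\kappa$, and on $\Gamma=D/d$. Here $\alpha$ is the expansion coefficient, $g$ gravity, $\Delta T$ the temperature difference, and $\kappa$ and $\nu$ the diffusivities of heat and momentum. Xu, Bajaj, and Ahlers [1] found that no single power law describes their data for $\sigma=4.0$ and $0.5\le\Gamma\le12.8$. They obtained a good fit with the crossover function
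$$\mathcal N=a\sigma^{-1/12}R^{1/4}+b\sigma^{-1/7}R^{3/7}\tag{1}$$
of Grossmann and Lohse (GL) [2]. Sidewall corrections and a revised GL theory followed [3]. Very large $R$ has since been reached in slender cells [4], and the influence of $\Gamma$ has been studied in detail [5]. The asymptotic law is still debated [6].

Fits cannot settle that question, but bounds derived from the equations of motion restrict the answer. For a no-slip plane layer, the method of Howard and its successors [7] gives $\mathcal N-1\le0.02634R^{1/2}$ at large $R$ [8]. At infinite $\sigma$ there are bounds with the Malkus exponent 1/3 [9]. At large finite $\sigma$ the best result is that of Choffrut, Nobili, and Otto (CNO) [10],
$$\mathcal N\le C\left[(R\ln R)^{1/3}+(R\ln R/\sigma)^{1/2}\right].\tag{2}$$
It concerns a laterally periodic layer, and CNO left the dependence on $\Gamma$ aside. The recent exponent 2/5 [11] requires stress-free plates.

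Here we prove two bounds for a circular cylinder with no-slip walls and an insulating sidewall. For all $\sigma>0$, $R\ge2$, and $\Gamma\le16$,
$$\mathcal N\le C\left[(R\ln R)^{1/3}+\left(\frac R\sigma\right)^{1/2}\min\left(1,\frac{R\,\Gamma^{7/2}}{\sigma}\right)\right],\tag{3}$$
with $C$ independent of all three parameters. Moreover, for all $\sigma$ and $\Gamma$, one has $\mathcal N=1$ when $R\le R_*\simeq1087\,\Gamma^{-4}$, and otherwise
$$\mathcal N-1\le\frac{3}{32\sqrt2}\,R^{1/2}\ln^2(R/R_*).\tag{4}$$
Earlier bounds allow all the power released in the cell to stir the thermal boundary layers. The gain in Eq. (3) arises because only the power released within a limited distance of a plate can reach it.

We measure length in units of $D/2$ and time in units of $D^2/4\nu$. The cell is $\Omega=S\times(0,H)$, where $S$ is the unit disk and $H=2/\Gamma$. Points are $(x,z)$, and the velocity is $u=(u_h,w)$. With $R_0=R/H^3$ and $G=R_0/\sigma$, the Boussinesq equations read
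$$\partial_tu+u\cdot\nabla u+\nabla p=\Delta u+G\theta e_z,\qquad\nabla\cdot u=0,\qquad\sigma(\partial_tT+u\cdot\nabla T)=\nabla^2T.\tag{5}$$
An overbar denotes the mean over $S$, and $\theta=T-\bar T$. The hydrostatic part of the buoyancy is included in $p$. We have $u=0$ on $\partial\Omega$, so $\bar w=0$. Also $T=1$ at the bottom, $T=0$ at the top, and $\partial_nT=0$ on the sidewall.

The bounds apply to every strong solution, steady or not, with $0\le T\le1$. Strong means $u\in C([0,\infty);H^1_0)\cap L^2_{\rm loc}([0,\infty);H^2)$. Angular brackets denote a long-time average, taken as a generalized limit if necessary. We write $\|\cdot\|$ and $\|\cdot\|_\partial$ for the $L^2$ norms on $\Omega$ and $\partial\Omega$, and $\lesssim$ for inequality up to a universal factor. The usual balances are
$$q\equiv\frac{\mathcal N}H=\sigma\langle\overline{wT}\rangle-\partial_z\langle\bar T\rangle,\qquad\langle\|\nabla T\|^2\rangle=\pi q,\qquad\langle\|\nabla u\|^2\rangle=\frac{\pi G}\sigma(\mathcal N-1).\tag{6}$$

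We begin with Eq. (4), which refines Howard's argument [7]. Let $\Lambda$ be the largest constant such that
$$\Lambda\Big(\int_Sw\vartheta\Big)^2\le\int_S|\nabla_hw|^2\int_S|\nabla_h\vartheta|^2\tag{7}$$
for all $\vartheta$ and all $w\in H_0^1(S)$ of zero mean. This is the convective threshold of an infinite vertical tube, $\Lambda\simeq68$ [12]. We define $R_*=\Lambda H^4$.

Let $J(z)=\sigma\langle\overline{wT}\rangle$. Its vertical mean is $j=(\mathcal N-1)/H$, which we may assume positive. Define $\xi_1,\xi_2\in[0,1]$ by
$$\sigma^2\langle\|\nabla_hw\|^2\rangle=\pi(1-\xi_1)R_0Hj,\qquad\langle\|\nabla_hT\|^2\rangle=\pi(1-\xi_2)j.$$
Equation (7) gives $(1-\xi_1)(1-\xi_2)\ge R_*/R$, and hence $\xi_1+\xi_2\le\ln(R/R_*)$. Put
$$X=\sigma^2\langle\|\partial_zw\|^2\rangle/\pi,\qquad Y=\langle\|\partial_z(T-\langle\bar T\rangle)\|^2\rangle/\pi.$$
Since $\|\nabla_hu_h\|\ge\|\nabla_h\cdot u_h\|=\|\partial_zw\|$, Eq. (6) yields
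$$X\le\tfrac12\xi_1R_0Hj,\qquad\xi_2j=Y+\int_0^H(J-j)^2dz.$$

Choose $z_0$ with $J(z_0)=j$. Both $w$ and $T-\langle\bar T\rangle$ vanish on the plates. By the Cauchy-Schwarz inequality, $|J|\le k_1z$ below $z_0$ and $|J|\le k_2(H-z)$ above it, with $k_1+k_2\le\sqrt{XY}$. Thus
$$\xi_2j\ge Y+\frac{j^3}{3k_1}+\frac{j^3}{3k_2}\ge Y+\frac{4j^3}{3\sqrt{XY}}\ge\Big(\frac{12j^6}X\Big)^{1/3}.$$
It follows that $(\mathcal N-1)^2\le\xi_1\xi_2^3R/24$. Since $\xi_1\xi_2^3\le27(\xi_1+\xi_2)^4/256$, this proves Eq. (4). It also shows that $j>0$ requires $R>R_*$.

Next we turn to Eq. (3), with $H\ge1/8$. We first obtain a local estimate for the Stokes equations, then use it to bound the local dissipation, and finally convert that into a bound on $q$. Three known results are needed.

(i) Since $\Omega$ is convex, $\|\nabla^2\phi\|\le\|\Delta\phi\|$ under homogeneous Dirichlet or Neumann conditions [13].

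(ii) There is a linear operator $B$, acting on functions $h$ with $\bar h=0$, such that $\nabla\cdot Bh=h$, $Bh=0$ on $\partial\Omega$, and
$$\|Bh\|\lesssim\|h\|_{(H^1)'},\qquad\|Bh\|_{H^2}\lesssim\|h\|_{H^1}\quad(h\in H^1_0).\tag{8}$$
To construct it, split $h$ by a partition of unity in $z$ and apply Bogovskii's operator [14] on slabs of thickness of order one.

(iii) Let $P$ be the Helmholtz projection and $A=-P\Delta$ the Stokes operator. Then $\|v\|_{H^2}\lesssim\|Av\|$. This is known for a fixed cylinder [15]. Uniformity in $H$ follows by cutting off to slabs, correcting the divergence with $B$, and bounding the pressure on each slab, less its mean, by the local norms of $\nabla v$ and $Av$.

We also use freely the Poincaré inequality on $S$. In particular, $A\ge5$.

For $c\in\mathbb R$ and $\ell\ge1$ introduce the weight
$$\zeta_{c,\ell}(z)=\exp\left[-\sqrt{1+(z-c)^2}\big/\ell\right],\qquad|\zeta'|+|\zeta''|\lesssim\zeta/\ell.$$
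We measure a flow $(v,p)$ by
$$Q_\zeta=\|\zeta\nabla v\|+\|\zeta(p-\bar p)\|+\|\zeta\nabla v\|_\partial+\|\zeta(p-\bar p)\|_\partial+\sup_z\|\zeta\nabla v\|_{L^2(S\times\{z\})},$$
and a force by
$$\|F\|_*=\inf\Big(\|F_0\|+\sum_i\|\Phi_i\|^{1/2}\|\nabla\Phi_i\|^{1/2}\Big).$$
The infimum is over decompositions $F=F_0+\sum_i\nabla\cdot\Phi_i$ with tensors $\Phi_i\in H^1_0$. The use of such interpolation norms to obtain $L^1$ estimates in time goes back to Da Prato and Grisvard [16].

We claim that there is a universal $\ell_1$ with the following property. Let $\eta=\eta_c=\zeta_{c,\ell_1}$, and let $\partial_tv-\Delta v+\nabla p=F$, with $v$ solenoidal, no-slip, and initially zero. Then, for $\gamma=0$ or 1 and all $\tau>0$,
$$\int_0^\tau e^{\gamma t}Q_\eta\,dt\lesssim\int_0^\tau e^{\gamma t}\|\eta F\|_*\,dt,\qquad\int_0^\tau e^{\gamma t}Q_\eta^2\,dt\lesssim\int_0^\tau e^{\gamma t}\|\eta F\|^2dt.\tag{9}$$

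We first prove this without the weight. Write $p=p_F+p_S$, where $\nabla p_F=(1-P)F$ and $\nabla p_S=(1-P)\Delta v$. Given $h\in L^2(\Omega)$ and $\psi\in L^2(\partial\Omega)$, solve the Neumann problem
$$\int\nabla\phi\cdot\nabla\varphi=\int h(\varphi-\bar\varphi)+\oint\psi(\varphi-\bar\varphi)\quad\text{for all }\varphi\in H^1.$$
Then $\|\nabla\phi\|+\|\Delta\phi\|+\|\partial_n\phi\|_\partial\lesssim\|h\|+\|\psi\|_\partial$. The field $(x,2z/H-1)$ is bounded, has bounded gradient, and has normal component 1 on $\partial\Omega$. Rellich's identity with this field therefore gives the same bound for $\|\nabla\phi\|_\partial$. Since
$$\int\nabla p_S\cdot\nabla\phi=\int\Delta v\cdot\nabla\phi=-\oint[n\times(\nabla\times v)]\cdot\nabla\phi,$$
duality shows that both norms of $p_S-\bar p_S$ are $\lesssim\|\nabla v\|_\partial$. The trace inequality and (iii) now give
$$Q_1(v,p_S)\lesssim\|\nabla v\|^{1/2}\|Av\|^{1/2}.$$

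For $v=e^{-tA}PF$ the right side is $\lesssim e^{-2t}t^{-3/4}\|F\|$. If $F=\nabla\cdot\Phi$, it is also $\lesssim e^{-2t}t^{-5/4}\|\Phi\|$. Multiply by $e^t$ and integrate, switching between these bounds at $t=\|\Phi\|^2/\|\nabla\Phi\|^2$. The result is $\lesssim\|\Phi\|^{1/2}\|\nabla\Phi\|^{1/2}$.

The remaining pressure obeys $\|p_F-\bar p_F\|_{H^1}\lesssim\|F\|$. If $F=\nabla\cdot\Phi$, duality with $\psi=0$ and (i) also give $\|p_F-\bar p_F\|\le\|\Phi\|$. By the trace inequality, $p_F$ contributes $\lesssim\|F\|_*$ to $Q_1$. Duhamel's formula and Young's convolution inequality give both estimates (9) with weight 1.

To insert $\eta=\zeta_{c,\ell}$, set
$$\tilde v=\eta v-B(\eta'v_3),\qquad\tilde p=\eta(p-\bar p)+\int_0^z\eta\,\partial_z\bar p.$$
This pair solves the Stokes equations with force $\eta F+F'$, where
$$F'=\eta'(p-\bar p)e_z-2\eta'\partial_zv-\eta''v-(\partial_t-\Delta)B(\eta'v_3).$$
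For $\varphi\in H^1$ with $\bar\varphi=0$, integration by parts gives
$$\Big|\int\varphi\eta'\partial_tv_3\Big|=\Big|\int\varphi\eta'\,[F_3+\Delta v_3-\partial_z(p-\bar p)]\Big|\lesssim\ell^{-1}\|\varphi\|_{H^1}(Q_\eta+\|\eta F\|_*).$$
The boundary terms are among those contained in $Q_\eta$. The restriction $\bar\varphi=0$ is harmless because $\bar v_3=0$. Hence, by Eq. (8),
$$\|F'\|\lesssim\ell^{-1}(Q_\eta+\|\eta F\|_*),\qquad Q_\eta\le Q_1(\tilde v,\tilde p)+C\ell^{-1}Q_\eta.$$
Apply the unweighted estimates to $(\tilde v,\tilde p)$, and choose $\ell=\ell_1$ large enough to absorb the terms $\ell^{-1}Q_\eta$. This proves Eq. (9).

The norm $\|\cdot\|_*$ was chosen so that the local dissipation $\mathcal D_\eta=\int\eta|\nabla u|^2$ controls the inertial term:
$$\|\eta\,u\cdot\nabla u\|_*\lesssim\mathcal D_\eta.\tag{10}$$
Indeed, with $U=\eta^{1/2}u$ we have $\eta u\cdot\nabla u=\nabla\cdot(U\otimes U)-\eta'wu$. The last term has $L^2$ norm $\lesssim\|U\|_{L^4}^2\lesssim\mathcal D_\eta$. Let $U_m$ be the projection of $U$ onto eigenvalues of the Dirichlet Laplacian in $[4^m,4^{m+1})$, and put $\beta_m=\|\nabla U_m\|$. By (i) and the Sobolev inequalities,
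$$\|U_m\|_{L^\infty}+\|\nabla U_m\|_{L^3}\lesssim2^{m/2}\beta_m,\qquad2^m\|U_m\|+\|U_m\|_{L^6}\lesssim\beta_m.$$
For $m\le n$, the tensor $\Phi=U_m\otimes U_n$ and its transpose therefore satisfy
$$\|\Phi\|\lesssim2^{m/2-n}\beta_m\beta_n,\qquad\|\nabla\Phi\|\lesssim2^{m/2}\beta_m\beta_n.$$
Their geometric means sum to $\lesssim\sum_{m\le n}2^{(m-n)/2}\beta_m\beta_n\lesssim\|\nabla U\|^2$, which proves Eq. (10).

We can now determine how far kinetic energy travels along the cell. Let
$$M=\limsup_{t\to\infty}\ \sup_c\|\eta_cu\|.$$
It is finite by the global energy inequality. Move the origin of time so that $\|\eta_cu\|\le M+1$ for all $c$ and $t\ge0$. For $\zeta=\zeta_{c,\ell}$ and $\mathcal E=\int\zeta|u|^2$, Eq. (5) gives
$$\frac12\frac{d\mathcal E}{dt}+\mathcal D_\zeta=G\int\zeta w\theta+\frac12\int\zeta''|u|^2+\int\zeta'w\left(\tfrac12|u|^2+p-\bar p\right).\tag{11}$$

Split $(u,p)$ into three Stokes flows, driven by the initial data, by $G\theta e_z$, and by $-u\cdot\nabla u$. The first decays at least like $e^{-2t}$, and Eq. (9) applies to the other two. For $\ell\ge2\ell_1$, both $\int\zeta(c')\eta_{c'}\,dc'$ and $\int\zeta(c')\eta_{c'}^2\,dc'$ are comparable to $\zeta$. The last term of Eq. (11) is thus
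$$\lesssim\ell^{-1}\int\zeta(c')\,\|\eta_{c'}w\|\,\Big(\big\|\eta_{c'}|u|^2\big\|+\|\eta_{c'}(p-\bar p)\|\Big)\,dc'.$$
Write $[\,\cdot\,]=\int_0^\tau e^{\gamma t}(\cdot)\,dt$. The cubic term and the inertial pressure contribute $\lesssim\ell^{-1}(M+1)[\mathcal D_\zeta]$, by the first estimate (9) and Eq. (10). By the second estimate (9), the buoyancy pressure contributes
$$\lesssim\ell^{-1}G\,[\mathcal D_\zeta]^{1/2}\Big[\int\zeta\theta^2\Big]^{1/2}.$$
Also $\mathcal E\le\mathcal D_\zeta/5$. For $\ell\ge C_0(M+1)$, with $C_0$ large and universal, we conclude that
$$e^{\gamma\tau}\mathcal E(\tau)+[\mathcal D_\zeta]\le\Big[2G\int\zeta w\theta+CG^2\ell^{-2}\int\zeta\theta^2\Big]+O(1).\tag{12}$$
The last term depends on the solution, but not on $\tau$ or $c$.

We use Eq. (12) twice. First take $\gamma=1$ and $\ell=C_0(M+1)$. Since $|\theta|\le1$, the integrand on the right is at most $\mathcal D_\zeta+CG^2\ell$. Since $\eta_c^2\le\zeta$, we find $M^2\lesssim G^2(M+1)$, so that $M\lesssim1+G^2$. Adapting the weight to the solution in this way follows Zelik's work on flows in pipes [17].

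Now take $\gamma=0$, divide by $\tau$, and use Eq. (6). Integration by parts gives $\int\zeta\,\partial_z\langle\bar T\rangle\,dz\lesssim1$, and $\langle\|\theta\|^2\rangle\lesssim q$. For $q\ge1$, the only case we need, it follows that
$$\langle\mathcal D_\zeta\rangle\lesssim Gq\ell/\sigma+G^2q/\ell^2.$$
The first term dominates when $\ell^3\ge R_0$. We therefore take $\ell$ to be a large multiple of
$$L=1+G^2+R_0^{1/3}.$$
Together with the global balance (6) and Eqs. (9) and (10), this gives, uniformly in $c$,
$$\langle\mathcal D_{\eta_c}\rangle\lesssim E\equiv\frac{Gq}\sigma\min(H,L),\qquad\langle Q_{\eta_c}(u,p)\rangle\lesssim G+E.\tag{13}$$
Thus $L$, which does not depend on the height, replaces $H$ in the local energy budget.

It remains to estimate the flow near the bottom plate. Normalize $\bar p=0$ at $z=0$. The mean vertical momentum balance is $\partial_z(\bar p+\overline{w^2})=\pi^{-1}\oint_{\partial S}\partial_nw$, so Eq. (13) gives $\langle|\bar p(z)|\rangle\lesssim(1+z)(G+E)$. Extend $u$ and $p$ by zero to the half space $z>0$. There they solve the Stokes equations with force
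$$f=(G\theta e_z-u\cdot\nabla u)1_\Omega+(\partial_nu-pn)\,d\Sigma,$$
where $\Sigma$ consists of the sidewall and the top. For each integer $m\ge0$,
$$\Big\langle\int_{\Sigma\cap\{m\le z\le m+1\}}|\partial_nu-pn|\Big\rangle\lesssim(1+m)(G+E).\tag{14}$$

We solve for $w$ by Ukai's factorization [18], which is also the basis of the CNO estimate. Let $K=(-\Delta_h)^{1/2}$, $V=\partial_zw+Kw$, and $\Pi=\partial_zp+Kp-f_3$. The Stokes equations give
$$(\partial_t-\Delta)V=-\nabla_h\cdot f_h-K\Pi,\qquad(\partial_z-K)\Pi=\nabla_h\cdot f_h+Kf_3.$$
Moreover, $V=0$ at $z=0$, and $\Pi=0$ for $z>H$. Hence
$$\begin{aligned}(\partial_t-\Delta)V&=-\nabla_h\cdot f_h+\int_z^\infty Ke^{-(y-z)K}(\nabla_h\cdot f_h+Kf_3)(y)\,dy,\\ w(z)&=\int_0^ze^{-(z-s)K}V(s)\,ds.\end{aligned}\tag{15}$$
These formulas hold for the surface force too, by horizontal mollification. The initial value of $V$ does not affect time averages.

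An operator $K^{n-1}\nabla_he^{-hK-tK^2}$ or $K^ne^{-hK-tK^2}$, with $n=1,2$, has a kernel $\lesssim(r+h+\sqrt t)^{-2-n}$ at horizontal distance $r$. This follows by dyadic decomposition of its symbol. The vertical Dirichlet heat kernel is
$$\mathcal G_t(s,y)=(4\pi t)^{-1/2}e^{-(s-y)^2/4t}(1-e^{-sy/t}).$$
Since $\int_0^\infty\mathcal G_t\,dt\le s$ and $1-e^{-sy/t}\le\min(1,sy/t)$, we have, for $n=3,4$,
$$I_n(r,s,y)\equiv\int_0^\infty\frac{\mathcal G_t(s,y)\,dt}{(r+\sqrt t)^n}\lesssim\min\left\{\frac s{r^n},\ \frac1{(r+|s-y|)^{n-1}},\ \frac{sy}{|s-y|^{n+1}}\right\}.$$
Consider the kernel in Eq. (15) that connects a force at height $y$ to the integrand at height $s$. Its absolute value, integrated over time, is at most a constant times
$$I_3(r,s,y)+\int_0^yI_4(r+y-y',s,y')\,dy'\lesssim k(r,s,y)\equiv\frac s{(r+|s-y|)^2(r+s+y)}.\tag{16}$$
To check this, use the second bound on $I_n$ when $r+y<4s$. Otherwise, use the first bound if $r\ge y$. In the remaining case $y\ge\max(r,2s)$; use the first bound for $y'<3y/4$, and the third for $y'\ge3y/4$ and for $I_3$.

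We measure the heat current across a layer that becomes thinner toward the sidewall. This keeps the wall stress near the edge of the plate from spoiling the estimate. For $0<\epsilon\le1/16$ let
$$\rho=1-|x|+\epsilon^3,\qquad\delta(x)=\epsilon\rho^{2/3},\qquad\chi=(1-z/\delta)_+.$$
Then $\delta\le\min(2\epsilon,\rho)$, $|\nabla_h\chi|\le1/\rho$, and $\|\nabla\chi\|^2\lesssim1/\epsilon$. Multiplying the temperature equation by $\chi$ and averaging gives
$$\pi q=\Big\langle\int\nabla T\cdot\nabla\chi-\sigma\int Tu\cdot\nabla\chi\Big\rangle\lesssim\sqrt{q/\epsilon}+\sigma\Big\langle\int|u\cdot\nabla\chi|\Big\rangle.\tag{17}$$

For the horizontal part of $u\cdot\nabla\chi$ we use $\int_0^\delta|u|\,dz\le\delta\int_0^\delta|\partial_zu|\,dz$. An annulus on which $\rho$ varies by a factor of two has area $\lesssim\rho$. It contributes $\lesssim\delta^2\rho^{-1/2}Q_{\eta_0}=\epsilon^2\rho^{5/6}Q_{\eta_0}$. By Eq. (13), the sum over annuli averages to $\lesssim\epsilon^2(G+E)$.

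For the vertical part, Eqs. (15) and (16) give
$$\Big\langle\int|w\,\partial_z\chi|\Big\rangle\lesssim\Big\langle\int W|f|\Big\rangle,\qquad W(x',y)=\int_S\int_0^{\delta(x)}k(|x-x'|,s,y)\,ds\,dx.$$
This weight satisfies
$$W\lesssim\frac{\epsilon^2}{y+\epsilon},\qquad W\lesssim\frac{\epsilon^2}{y^3}\ \ (y\ge1),\qquad W\lesssim\epsilon^2\ \ (x'\in\partial S).\tag{18}$$
The first estimate follows by integrating
$$\int_{\mathbb R^2}k\,dx\lesssim\frac s{s+y}\left(1+\ln\frac{s+y}{|s-y|}\right)$$
over $0<s<2\epsilon$. The second holds because $k\lesssim s/y^3$ and $S$ has finite area. For the third, note that $\rho\le r+\epsilon^3$, where $r=|x-x'|$. Where $r\ge\epsilon^3$ we have $\delta\lesssim\epsilon r^{2/3}$ and $k\le s/r^3$, which gives $\lesssim\epsilon^2\int_0^2r^{-2/3}dr$. Where $r<\epsilon^3$ we have $\delta\lesssim\epsilon^3$, and the calculation for the first estimate gives $\lesssim\epsilon^3$.

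By Eq. (18), buoyancy contributes $\lesssim\epsilon^2G\ln(1/\epsilon)$ to $\langle\int W|f|\rangle$. The surface force contributes $\lesssim\epsilon^2(G+E)$, by Eq. (14). Inertia contributes $\lesssim\epsilon^2E$. For $z>1$ this follows directly from Eq. (13). For $z<1$ we also use Hardy's inequality, as CNO did, in the form $\int_{z<1}|u||\nabla u|/z\lesssim\int_{z<1}|\nabla u|^2$. Equation (17) becomes
$$q\lesssim\sqrt{q/\epsilon}+\epsilon^2\left[R_0\ln(1/\epsilon)+Gq\min(H,L)\right].$$
Choose $\epsilon=C_1/q$ with $C_1$ large and universal. Either $q\le16C_1$, or this choice is admissible and $q^3\lesssim R_0\ln q+Gq\min(H,L)$. Young's inequality gives $(GL)^{1/2}\lesssim1+R_0^{1/4}+G^{3/2}$. In all cases, therefore,
$$q\lesssim1+[R_0\ln(2+R_0)]^{1/3}+\min\{(GH)^{1/2},G^{3/2}\}.\tag{19}$$
Multiply by $H$, and recall that $\mathcal N=1$ unless $H\lesssim R^{1/4}$. This proves Eq. (3).

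We now compare the results with earlier work. Equation (3) is smaller than Eq. (2) by a power of $R$ whenever $R\Gamma^{7/2}\ll\sigma\ll R^{1/3}$, with $\ll$ denoting a gap of a power of $R$. Such a range exists for $\Gamma\ll R^{-4/21}$, while convection is excluded only for $\Gamma\lesssim R^{-1/4}$. The exponent is at most 1/3 once $\sigma\ge(R\Gamma^3)^{7/9}$. For $\Gamma\propto R^{-1/4}$ the bound becomes the crossover function
$$\mathcal N\le C\left[(R\ln R)^{1/3}+\sigma^{-3/2}R^{5/8}\right].$$
At $\sigma=R^{7/36}$ its exponent is 1/3, compared with $29/72\simeq0.403$ from Eq. (2). It also shows that Eq. (1), with a $\Gamma$-independent $b>0$, cannot be extrapolated to these cells for $R^{11/76}\ll\sigma\ll R^{2/3}$. Equation (4) is below $0.02634R^{1/2}$ for $R<1.87R_*$, at every $\sigma$ and however large $R$ is.

In summary, confinement by a no-slip sidewall lowers the rigorous limit on heat transport by a power of $R$. We have not evaluated the constant in Eq. (3), and we have not shown that either bound is attained. Neither result lowers the best numerical bound at the parameters of Ref. [1], so neither tests Eq. (1) within the measured range. Whether the exponent 1/2 can be reduced at fixed $\sigma$ and fixed $\Gamma$ remains open.

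---

[1] X. Xu, K.M.S. Bajaj, and G. Ahlers, Phys. Rev. Lett. **84**, 4357 (2000).

[2] S. Grossmann and D. Lohse, J. Fluid Mech. **407**, 27 (2000).

[3] G. Ahlers, Phys. Rev. E **63**, 015303 (2000); R.J.A.M. Stevens, E.P. van der Poel, S. Grossmann, and D. Lohse, J. Fluid Mech. **730**, 295 (2013).

[4] K.P. Iyer, J.D. Scheel, J. Schumacher, and K.R. Sreenivasan, Proc. Natl. Acad. Sci. USA **117**, 7594 (2020).

[5] O. Shishkina, Phys. Rev. Fluids **6**, 090502 (2021); G. Ahlers *et al.*, Phys. Rev. Lett. **128**, 084501 (2022).

[6] For a review, see D. Lohse and O. Shishkina, Rev. Mod. Phys. **96**, 035001 (2024).

[7] L.N. Howard, J. Fluid Mech. **17**, 405 (1963); F.H. Busse, J. Fluid Mech. **37**, 457 (1969); C.R. Doering and P. Constantin, Phys. Rev. E **53**, 5957 (1996).

[8] S.C. Plasting and R.R. Kerswell, J. Fluid Mech. **477**, 363 (2003).

[9] P. Constantin and C.R. Doering, J. Stat. Phys. **94**, 159 (1999); F. Otto and C. Seis, J. Math. Phys. **52**, 083702 (2011). These bounds contain logarithmic factors. On their removal, see S. Chanillo and A. Malchiodi, arXiv:2001.01662.

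[10] A. Choffrut, C. Nobili, and F. Otto, J. Differential Equations **260**, 3860 (2016).

[11] Z. Ding, X. Jin, H. Li, and B. Wen, arXiv:2612.03184. This bound applies in two dimensions or at infinite $\sigma$.

[12] G.I. Taylor, Proc. Phys. Soc. B **67**, 857 (1954). The threshold goes back to Ostroumov. Its numerical value is not used in our proofs.

[13] P. Grisvard, *Elliptic Problems in Nonsmooth Domains* (Pitman, Boston, 1985), Chap. 3.

[14] M. Geissert, H. Heck, and M. Hieber, Oper. Theory Adv. Appl. **168**, 113 (2006); M. Costabel and A. McIntosh, Math. Z. **265**, 297 (2010).

[15] M. Dauge, SIAM J. Math. Anal. **20**, 74 (1989); C. Bernardi, M. Dauge, and Y. Maday, *Spectral Methods for Axisymmetric Domains* (Gauthier-Villars, Paris, 1999).

[16] G. Da Prato and P. Grisvard, J. Math. Pures Appl. **54**, 305 (1975).

[17] S. Zelik, in *Instability in Models Connected with Fluid Flows II*, edited by C. Bardos and A. Fursikov (Springer, New York, 2008). For steady flows, see O.A. Ladyzhenskaya and V.A. Solonnikov, J. Soviet Math. **21**, 728 (1983).

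[18] S. Ukai, Comm. Pure Appl. Math. **40**, 611 (1987).
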